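\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\parag}[1]{\vspace{2mm}

\noindent{\bf #1} }

\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\pts}{\mathcal P}

\begin{document}

\title{Exact Quadratic Thresholds for Sets with Local Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every $k$ elements of a set of $n$ real numbers span at least $\ell$ positive differences.
For every $k\ge 4$, we find the smallest $\ell$ that forces the whole set to span $\Omega(n^2)$ differences.
Das determined this threshold for even $k$, and left the odd case open. We prove that \\
(i) For odd $k$ the threshold is $(k+1)^2/4$. The same construction gives the exact threshold for sums, for every $k\ge 4$.\\
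(ii) When $\ell$ is one less than the threshold, the number of differences can be $O(n^{3/2+O(k^{-1/6})})$, for both parities of $k$.

The first proof bounds the additive energy of small subsets by using Heller's theorem on unimodular sets of vectors.
The second is based on rectangles in a finite plane.
\end{abstract}

\section{Introduction}

This paper asks how much must be assumed about the small subsets of a set of numbers to guarantee that the whole set has quadratically many differences, or quadratically many sums.
We give exact answers to both questions.

Questions of this kind go back to a problem of Erd\H os and Shelah: how many colors are needed for the edges of $K_n$, if every $k$ vertices must span at least $\ell$ colors?
Erd\H os and Gy\'arf\'as \cite{EG97} showed that the answer becomes quadratic in $n$ exactly at $\ell=\binom k2-\lfloor k/2\rfloor+2$.
In the arithmetic version of the problem the vertices are real numbers, and the color of an edge is the difference of its endpoints.
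This version was studied by Pohoata and Sheffer \cite{PS19}, Fish, Lund, and Sheffer \cite{FLS19}, Fish, Pohoata, and Sheffer \cite{FPS20}, Li \cite{Li23}, and Das \cite{Das23,Das25}.
It behaves differently from the coloring problem, since a few repeated differences can force many others.

Throughout the paper $k\ge 4$ is fixed and $m=\lfloor k/2\rfloor$.
In bounds that involve $n$, $N$, or $p$, the implied constants may depend on $k$.

\parag{The quadratic threshold for differences.}
For a finite set $A\subset\RR$, let
\[ \Delta(A)=\{a-b :\ a,b\in A,\ a>b\}. \]
We denote by $g(n,k,\ell)$ the minimum of $|\Delta(A)|$ over all sets $A$ of $n$ reals in which every $k$-element subset $B$ satisfies $|\Delta(B)|\ge \ell$.
The \emph{quadratic threshold} is the smallest $\ell$ with $g(n,k,\ell)=\Omega(n^2)$.

Li \cite{Li23} proved that the threshold is at most about $3k^2/8$.
Das \cite{Das23} showed that it equals $k^2/4+1$ when $k$ is even.
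For odd $k$, she showed that it lies between $(k+1)^2/4-3$ and $(k+1)^2/4$.
Our first result completes the solution of the problem. Set
\[ \ell_k=\binom k2-m(m-1)=
\begin{cases}
k^2/4, & \text{when $k$ is even},\\
(k+1)^2/4-1, & \text{when $k$ is odd}.
\end{cases} \]

\begin{theorem}\label{th:Diff}
For every $k\ge 4$, the quadratic threshold is $\ell_k+1$. More precisely,
\[ g(n,k,\ell_k+1)=\Omega\left(n^2\right) \qquad\text{and}\qquad g(n,k,\ell_k)=O\left(\frac{n^2}{(\log n)^{2/(k-1)}}\right). \]
\end{theorem}

For example, if every nine elements of a set span 25 differences then the set has quadratically many differences, and this is false with 24 in place of 25.
The new part of Theorem \ref{th:Diff} is the upper bound for odd $k$.
The proof treats both parities together.

\parag{The quadratic threshold for sums.}
Define $g_+(n,k,\ell)$ in the same way as $g(n,k,\ell)$, with $\Delta(A)$ and $\Delta(B)$ replaced by the sumsets $A+A$ and $B+B$.
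Set $\ell_k^+=\binom{k+1}2-\binom m2$.

\begin{theorem}\label{th:Sum}
For every $k\ge 4$ we have
\[ g_+(n,k,\ell_k^++1)=\Omega\left(n^2\right) \qquad\text{and}\qquad g_+(n,k,\ell_k^+)=O\left(\frac{n^2}{(\log n)^{2/(k-1)}}\right). \]
\end{theorem}

Both upper bounds come from one construction.
An \emph{additive quadruple} is a set of four numbers $a<b<c<d$ with $a+d=b+c$.
We write $Q(B)$ for the number of additive quadruples in $B$.

\begin{theorem}\label{th:Energy}
For every $k\ge 4$ and large $N$, there exists $A\subset\{1,\ldots,N\}$ of size $\Omega\left(N^{1/2}(\log N)^{1/(k-1)}\right)$ that contains no three-term arithmetic progression, and in which every $k$-element subset $B$ satisfies $Q(B)\le\binom m2$.
\end{theorem}

As in the work of Das \cite{Das23}, we start from a random set and remove the small subsets that satisfy too many independent linear equations.
For odd $k$, some of the subsets that must go are too common for a simple deletion argument.
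We remove these with a theorem on independent sets in linear hypergraphs, a strategy that goes back to Koml\'os, Pintz, and Szemer\'edi \cite{KPS82}.
Our main observation is that the additive quadruples of any remaining $k$ elements form a unimodular set of vectors.
A classical theorem of Heller \cite{Heller57} then gives exactly the required bound.

In Section \ref{sec:Energy} we deduce Theorems \ref{th:Diff} and \ref{th:Sum} from Theorem \ref{th:Energy}.
The latter is proved in Section \ref{sec:Construction}.

\parag{The jump at the threshold.}
It is natural to ask how far $g$ drops just below the threshold.
For even $k$, Das \cite{Das25} proved that $g(n,k,\ell_k)=O(n^c)$ for an absolute constant $c$ that is slightly smaller than 2.
We bring the exponent down to about $3/2$, for both parities.

\begin{theorem}\label{th:Jump}
There exists an absolute constant $C$ such that for every $k\ge 4$
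\[ g(n,k,\ell_k)=O\left(n^{3/2+Ck^{-1/6}}\right). \]
\end{theorem}

Thus, for large $k$, asking for a single additional difference in every $k$-element subset raises the exponent from at most $3/2+o(1)$ to 2.
We do not determine the exact exponent of $g(n,k,\ell_k)$.
The results of \cite{Das23} give the lower bound $\Omega(n^{4/3})$ for large $k$.

The proof of Theorem \ref{th:Jump} appears in Section \ref{sec:Jump}, and does not depend on Theorem \ref{th:Energy}.

\section{Additive energy and local properties}\label{sec:Energy}

For a set $A$ of $n$ reals, let $r_+(x)$ and $r_-(x)$ be the numbers of pairs $(a,b)\in A^2$ with $a+b=x$ and with $a-b=x$, respectively.
The \emph{additive energy} of $A$ is
\[ E(A)=\left|\{(a,b,c,d)\in A^4 :\ a+d=b+c\}\right|=\sum_x r_+(x)^2=\sum_x r_-(x)^2. \]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
E(A)\ge\frac{n^4}{2|\Delta(A)|+1} \qquad\text{and}\qquad E(A)\ge \frac{n^4}{|A+A|}.
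\end{equation}

\parag{The lower bounds.}
The lower bound of Theorem \ref{th:Diff} is due to Das \cite{Das23}, and we repeat the short argument.
Suppose that $n\ge k$ and that $r_+(x)\ge 2m$ for some $x$.
Then $A$ contains $2m$ distinct numbers $x/2\pm y_1,\ldots,x/2\pm y_m$ with $y_i>0$.
Each positive difference of these numbers has the form $2y_i$, $y_i+y_j$, or $|y_i-y_j|$, so there are at most $m^2$ such differences.
When $k$ is odd we add any other element of $A$, which creates at most $2m$ further differences.
In both cases we obtain $k$ elements with at most $\ell_k$ differences.
Therefore, if every $k$ elements span at least $\ell_k+1$ differences, then $r_+(x)<2m$ for every $x$.
This gives $E(A)\le 2mn^2$, and \eqref{eq:CS} implies that $|\Delta(A)|=\Omega(n^2)$.

For sums, suppose that $r_-(x)\ge 2m$ for some $x\neq 0$.
The pairs with difference $x$ form disjoint paths, so $m$ of these pairs are pairwise disjoint.
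Their union has the form $Y\cup(Y+x)$ with $|Y|=m$, and has at most $3\binom{m+1}2=\binom{2m+1}2-\binom m2$ sums.
When $k$ is odd, one more element creates at most $k$ further sums.
We obtain $k$ elements with at most $\ell_k^+$ sums.
If $A$ has no such subset then $E(A)\le (2m+1)n^2$, and \eqref{eq:CS} implies that $|A+A|=\Omega(n^2)$.

\parag{The upper bounds.}
Let $B$ be a set of $k$ reals with no three-term arithmetic progression.
Two distinct pairs of elements of $B$ with the same difference are disjoint, and their union is an additive quadruple.
An additive quadruple $a<b<c<d$ accounts for exactly two such coincidences, namely $b-a=d-c$ and $c-a=d-b$.
Similarly, it accounts for exactly one coincidence between sums, and all coincidences between sums arise in this way.
Since $r-1\le\binom r2$ for every positive integer $r$, we get
\begin{equation}\label{eq:Local}
|\Delta(B)|\ge\binom k2-2Q(B) \qquad\text{and}\qquad |B+B|\ge\binom{k+1}2-Q(B).
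\end{equation}

Given a large $n$, apply Theorem \ref{th:Energy} with $N=\lceil Kn^2/(\log n)^{2/(k-1)}\rceil$, where $K$ is a sufficiently large constant that depends on $k$.
The resulting set has at least $n$ elements, and we keep exactly $n$ of them.
These have at most $N$ positive differences and at most $2N$ sums.
By \eqref{eq:Local}, every $k$ of them have at least $\ell_k$ differences and at least $\ell_k^+$ sums.
Theorems \ref{th:Diff} and \ref{th:Sum} are thus reduced to Theorem \ref{th:Energy}.

\section{Preliminaries}

\parag{Tools from Combinatorics.}
A hypergraph is \emph{linear} if any two of its edges share at most one vertex.
A set of vertices is \emph{independent} if it contains no edge.
The following is a special case of a theorem of Lee and Lefmann \cite{LL20}.
It extends results of Ajtai, Koml\'os, Pintz, Spencer, and Szemer\'edi \cite{AKPSS82} and of Duke, Lefmann, and R\"odl \cite{DLR95} to edges of different sizes.

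\begin{theorem}\label{th:Indep}
For every $k\ge 3$ there exists $c_k>0$ with the following property.
Let $T\ge 2$, and consider a linear hypergraph on $M$ vertices whose edges have sizes between $3$ and $k$.
Assume that for every $3\le s\le k$ there are at most $MT^{s-1}/s$ edges of size $s$.
Then there is an independent set of size at least
\[ c_k\,\frac{M}{T}\,(\log T)^{1/(k-1)}. \]
\end{theorem}

A finite set $W$ of vectors is \emph{unimodular} if, for every basis of $\operatorname{span}W$ that is contained in $W$, all vectors of $W$ have integer coordinates in this basis.

\begin{theorem}[Heller \cite{Heller57}]\label{th:Heller}
A unimodular set of nonzero, pairwise non-parallel vectors that spans a space of dimension $\rho$ has at most $\binom{\rho+1}2$ elements.
\end{theorem}

\parag{Tools from Finite Geometry.}
Let $p\equiv 3\pmod 4$ be a prime.
Since $-1$ is not a square in $\FF_p$, the standard dot product on $\FF_p^2$ satisfies $v\cdot v\neq 0$ for every $v\neq 0$.
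In particular, perpendicular lines are never parallel.

A \emph{circle} is a set of the form $\{x :\ (x-o)\cdot(x-o)=r\}$ with $r\ne 0$.
Two of its points are \emph{antipodal} if their midpoint is $o$.
By a \emph{curve} we mean a line or a circle.
Two distinct curves have at most two common points.
Indeed, the equation of a circle restricts on every line to a quadratic with a nonzero leading coefficient, and subtracting the equations of two non-concentric circles gives the equation of a line.

A \emph{rectangle} is a set $\{a,\ a+u,\ a+u+v,\ a+v\}$, where $u,v\neq 0$ and $u\cdot v=0$.
Its vertices lie on the circle with center $a+(u+v)/2$ and $r=(u+v)\cdot(u+v)/4$.
We call this the \emph{circumcircle}.
It is the only circle through any three of the vertices, and opposite vertices are antipodal on it.

Define $\varphi:\FF_p^2\to\FF_p^3$ by $\varphi(x)=(x,x\cdot x)$.
We say that two-element sets $\{a,b\}$ and $\{c,d\}$ are \emph{equivalent} if $\varphi(a)-\varphi(b)=\pm(\varphi(c)-\varphi(d))$.
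The following observation is standard in restriction theory (for example, see \cite{Lewko20}).

\begin{lemma}\label{le:Rect}
Two distinct equivalent pairs are opposite sides of a rectangle.
\end{lemma}
\begin{proof}
We may assume that $\varphi(a)-\varphi(b)=\varphi(c)-\varphi(d)$.
Set $u=b-a=d-c$ and $v=c-a=d-b$, and note that both vectors are nonzero.
The last coordinate gives $u\cdot(a+b)=u\cdot(c+d)$, which is the same as $2u\cdot v=0$.
\end{proof}

\section{Sets with small local energy}\label{sec:Construction}

This section is devoted to Theorem \ref{th:Energy}, which we restate for convenience.
\vspace{1mm}

\noindent{\bf Theorem \ref{th:Energy}.}
\emph{For every $k\ge 4$ and large $N$, there exists $A\subset\{1,\ldots,N\}$ of size $\Omega\left(N^{1/2}(\log N)^{1/(k-1)}\right)$ that contains no three-term arithmetic progression, and in which every $k$-element subset $B$ satisfies $Q(B)\le\binom m2$.}

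\begin{proof}
A \emph{relation} on a set $F\subset\{1,\ldots,N\}$ is a vector $\lambda\in\QQ^F$ with $\sum_{a\in F}\lambda_a a=0$.
We think of $\QQ^F$ as the set of vectors of $\QQ^N$ that are supported on $F$.
The \emph{height} of an integer vector is the largest absolute value of its entries.

We choose constants $2=H_k\le H_{k-1}\le\cdots\le H_2$ as follows.
Given $H_s$, only finitely many subspaces $V\subset\QQ^s$ are spanned by integer vectors of height at most $H_s$.
We take $H_{s-1}\ge H_s$ large enough that the intersection of any such $V$ with any coordinate subspace has a basis of integer vectors of height at most $H_{s-1}$.

For a set $F$ with $2\le|F|\le k$, let $V(F)$ be the span of the integer relations on $F$ of height at most $H_{|F|}$.
The choice of the constants guarantees that
\begin{equation}\label{eq:Restrict}
V(F)\cap\QQ^G\subset V(G) \qquad\text{whenever } G\subsetneq F \text{ and } |G|\ge 2.
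\end{equation}
We say that $F$ is \emph{heavy} if $2\le |F|\le k$ and $2\dim V(F)\ge|F|-1$.
A set $F$ with $2\le|F|\le k$ that is not heavy satisfies
\begin{equation}\label{eq:Light}
2\dim V(F)\le|F|-2.
\end{equation}
We first show that a set with no heavy subsets has the required local properties, and then find a large set of this kind.

\parag{A unimodularity argument.}
Let $A$ be a set with no heavy subsets.
A three-term arithmetic progression has the relation $(1,-2,1)$ and is therefore heavy, so $A$ contains no such progression.

Consider $B\subset A$ with $|B|=k$.
With each additive quadruple $a<b<c<d$ of $B$ we associate the relation $e_a-e_b-e_c+e_d$, where $e_1,\ldots,e_N$ is the standard basis.
Let $W$ be the set of these $Q(B)$ vectors.
They have distinct supports, so no two are parallel.
Since $W\subset V(B)$, inequality \eqref{eq:Light} implies that $W$ spans a space of dimension at most $\lfloor (k-2)/2\rfloor=m-1$.

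We claim that $W$ is unimodular.
Let $w_1,\ldots,w_j\in W$ be a minimal linearly dependent set, and write $\sum_i c_iw_i=0$ with all $c_i\neq 0$.
Let $F$ be the union of the supports of these vectors.
The vectors span a subspace of $V(F)$ of dimension $j-1$, so \eqref{eq:Light} gives $|F|\ge 2j$.
On the other hand, each support has four elements, and each element of $F$ must belong to at least two supports.
It follows that each element of $F$ belongs to exactly two supports.

Since all nonzero entries are $\pm1$, we get that $|c_i|=|c_{i'}|$ whenever the supports of $w_i$ and $w_{i'}$ meet.
The terms $c_iw_i$ with $|c_i|=|c_1|$ therefore sum to zero on their own.
By minimality, all of the coefficients have the same absolute value.
Now fix a basis contained in $W$.
Any other vector of $W$ forms a minimal dependent set together with some of the basis vectors, so its coordinates are in $\{0,1,-1\}$.
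This proves the claim, and Theorem \ref{th:Heller} gives $Q(B)\le\binom m2$.

\parag{Overlapping heavy sets.}
A heavy set is \emph{minimal} if none of its proper subsets is heavy.
Let $F$ and $F'$ be distinct minimal heavy sets, and assume that $G=F\cap F'$ has at least two elements.
Then $G$ is a proper subset of both sets, so it is not heavy.
By \eqref{eq:Restrict}, we have $V(F)\cap V(F')\subset V(G)$. Thus,
\begin{equation}\label{eq:Overlap}
2\dim\left(V(F)+V(F')\right)\ge(|F|-1)+(|F'|-1)-(|G|-2)=|F\cup F'|.
\end{equation}

We call a set $U$ \emph{overfull} if $2\le|U|\le 2k$ and $U$ has at least $|U|/2$ linearly independent integer relations of height at most $H_2$.
Every heavy set of even size is overfull.
By \eqref{eq:Overlap}, so is the union of two distinct minimal heavy sets that share at least two elements.

\parag{A random set.}
Set $t=N^{1/(10k)}$.
Form $R\subset\{1,\ldots,N\}$ by keeping each number independently with probability $q=tN^{-1/2}$.

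For $s\le 2k$, the number of $s$-element subsets of $\{1,\ldots,N\}$ with $r$ linearly independent integer relations of height at most $H_2$ is $O(N^{s-r})$.
Indeed, there are $O(1)$ choices for the system of equations, and in each system some $s-r$ of the unknowns determine the others.
Hence, the expected number of overfull subsets of $R$ is
\[ O\left(\sum_{s=2}^{2k}N^{s/2}q^s\right)=O\left(t^{2k}\right)=O\left(N^{1/5}\right). \]
Similarly, for every odd $3\le s\le k$, the expected number of heavy $s$-element subsets of $R$ is
\[ O\left(N^{(s+1)/2}q^s\right)=O\left(N^{1/2}t^s\right). \]
By Markov's inequality, with probability at least $1/2$ all of these counts are at most $2k$ times their expectations.
By Chebyshev's inequality, $|R|\ge tN^{1/2}/2$ with probability $1-o(1)$.
We fix a set $R$ with both properties and delete one element from each of its overfull subsets.
This leaves a set $R'$ of $M\ge tN^{1/2}/3$ elements with no overfull subsets.

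Consider the hypergraph on $R'$ whose edges are the minimal heavy subsets of $R'$.
Since there are no overfull sets, this hypergraph is linear, and its edges have odd sizes between $3$ and $k$.
It has $O(Mt^{s-1})$ edges of size $s$.
We may thus apply Theorem \ref{th:Indep} with $T$ equal to a sufficiently large constant multiple of $t$.
This yields an independent set $A$ with
\[ |A|=\Omega\left(\frac Mt(\log t)^{1/(k-1)}\right)=\Omega\left(N^{1/2}(\log N)^{1/(k-1)}\right). \]
Every heavy set contains a minimal one, so $A$ has no heavy subsets.
\end{proof}

\section{The jump at the threshold}\label{sec:Jump}

We now turn to Theorem \ref{th:Jump}.
\vspace{1mm}

\noindent{\bf Theorem \ref{th:Jump}.}
\emph{There exists an absolute constant $C$ such that for every $k\ge 4$}
\[ g(n,k,\ell_k)=O\left(n^{3/2+Ck^{-1/6}}\right). \]

Let $p\equiv 3\pmod 4$ be a prime.
For $\pts\subset\FF_p^2$, let $D(\pts)$ be the number of equivalence classes formed by the pairs of points of $\pts$.
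We need two lemmas, each giving a sufficient condition for $D(\pts)\ge\ell_k$.
Neither condition involves the size of $p$.

\begin{lemma}\label{le:Circle}
Let $\pts\subset\FF_p^2$ be a set of $k\ge 18$ points, at least $11k/12$ of which lie on a circle $\gamma$.
Then $D(\pts)\ge\ell_k$.
\end{lemma}
\begin{proof}
Set $w=|\pts\setminus\gamma|\le k/12$, and let $h$ be the number of antipodal pairs of $\gamma$ that are contained in $\pts$.
We discard the $\binom w2$ pairs that have no point on $\gamma$.
A \emph{coincidence} is a set of two distinct equivalent pairs that were not discarded.
By Lemma \ref{le:Rect}, each coincidence consists of opposite sides of a rectangle with at least two vertices on $\gamma$.

A rectangle with at least three vertices on $\gamma$ has $\gamma$ as its circumcircle, and is the union of two antipodal pairs.
Such rectangles give at most $2\binom h2$ coincidences.

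Next, fix $x,y\in\pts\setminus\gamma$, and consider the rectangles that consist of $x$, $y$, and two points of $\gamma$.
If $x$ and $y$ are adjacent, then the rectangle is determined by the other neighbor of $x$.
This neighbor lies on $\gamma$ and on the line through $x$ perpendicular to $xy$.
There are thus at most two such rectangles.
Each gives one coincidence, since $\{x,y\}$ was discarded.
If $x$ and $y$ are opposite, then they determine the circumcircle, which meets $\gamma$ in at most two points.
There is at most one such rectangle, and it gives two coincidences.
We conclude that
\[ D(\pts)\ge\binom k2-h(h-1)-5\binom w2. \]

If $h=m$ then $w\le 1$ and we are done.
Otherwise, we use the inequalities $w-1\le k-2h-1\le 2(m-h)$ and $5w\le 5k/12\le m-1$ to obtain
\[ 5\binom w2\le(m-1)(m-h)\le(m+h-1)(m-h)=m(m-1)-h(h-1). \qedhere \]
\end{proof}

We say that $\pts\subset\FF_p^2$ is \emph{sparse} if, for every $S\subset\FF_p^2$ with $|S|\le 180k^{5/6}$, the set $S+S-S$ contains fewer than $k/1000$ points of $\pts$.
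A subset of a sparse set is sparse.

\begin{lemma}\label{le:Sparse}
Let $k$ be larger than a suitable absolute constant.
Let $\pts\subset\FF_p^2$ be a sparse set of $k$ points, with fewer than $11k/12$ points on any circle.
Then $D(\pts)\ge\ell_k$.
\end{lemma}
\begin{proof}
A curve is \emph{rich} if it contains at least $30\sqrt k$ points of $\pts$.
Any $j$ rich curves cover at least $30j\sqrt k-j(j-1)$ points of $\pts$, which is more than $k$ when $j=\lceil\sqrt k/15\rceil$.
There are thus fewer than $\sqrt k/15$ rich curves, and at most $k/225$ points lie on more than one of them.

A rectangle in $\pts$ is \emph{poor at} a vertex $a$ if its circumcircle is not rich and neither of its two sides through $a$ lies on a rich line.
A point $a\in\pts$ is \emph{busy} if at least $k/500$ rectangles are poor at $a$.

\parag{Busy points.}
We claim that fewer than $k/500$ points are busy.
Fix a busy point $a$ and another point $b\in\pts$.
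A rectangle in which $b$ is adjacent to $a$ is determined by one more point on the line through $a$ perpendicular to $ab$.
A rectangle in which $b$ is opposite to $a$ is determined by one more point on the circle on which $a$ and $b$ are antipodal.
If the rectangle is poor at $a$, then the relevant curve is not rich.
Hence, $b$ belongs to at most $60\sqrt k$ of the rectangles that are poor at $a$.
By choosing greedily, we find at least
\[ \frac{k/500}{180\sqrt k}=\frac{\sqrt k}{90000} \]
rectangles that contain $a$ and are otherwise pairwise disjoint.

Form $S\subset\pts$ by keeping each point independently with probability $\sigma=45k^{-1/6}$.
If $S$ contains the three other vertices of one of these rectangles, then $a\in S+S-S$.
Since $45^3>90000$, the probability that $a\notin S+S-S$ is at most $(1-\sigma^3)^{\sqrt k/90000}\le 1/e$.
By Markov's inequality, $S+S-S$ misses more than half of the busy points with probability at most $2/e$, and $|S|>180k^{5/6}$ with probability at most $1/4$.
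As $2/e+1/4<1$, some choice of $S$ avoids both events.
The claim now follows from the sparseness of $\pts$.

\parag{Discarding pairs.}
Let $\pts'$ be the set of points of $\pts$ that are not busy and lie on at most one rich curve.
Let $L_1,L_2,\ldots$ be the rich lines, ordered so that the numbers $n_i=|\pts'\cap L_i|$ are non-increasing, and set $\Lambda=\sum_i n_i\le k$.
We discard the following pairs of points of $\pts$.
\begin{enumerate}
\item[(a)] Pairs that are not contained in $\pts'$. There are at most $k^2/500+k^2/225$ of these.
\item[(b)] Sides of rectangles that are poor at a point of $\pts'$. There are at most $4k^2/500$ of these.
\item[(c)] Pairs $\{a,b\}$ such that $b$ lies on a rich line perpendicular to $ab$. Since $a$ and the line determine $b$, there are at most $k^{3/2}$ of these.
\item[(d)] Pairs contained in $\pts'\cap L_i$ for some $i\ge 2$. Their number is at most
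\[ \frac12\sum_{i\ge 2}n_i^2\le\frac{n_1(\Lambda-n_1)}2\le\frac{\Lambda^2}8\le\frac{k\Lambda}8. \]
\end{enumerate}

Consider two distinct equivalent pairs that remain.
They are opposite sides of a rectangle in $\pts'$, and this rectangle is not poor at any vertex.
Suppose that its circumcircle is not rich.
Then each vertex belongs to exactly one side that lies on a rich line, so two opposite sides lie on distinct rich lines.
If these sides are our two pairs, then one of them was discarded in (d).
Otherwise, both pairs were discarded in (c).
This contradiction shows that the circumcircle is rich.

A point of $\pts'$ lies on at most one rich circle.
Thus, the first pair determines the circumcircle, and the second pair consists of the two antipodal points.
It follows that the remaining pairs form classes of size at most two, and that each class of size two lies on a rich circle.
The rich circles contain at most $k-\Lambda$ points of $\pts'$ in total, and fewer than $11k/12$ each.
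The number of classes of size two is therefore at most
\[ \sum_{\text{rich circles }\gamma}\frac12\binom{|\pts'\cap\gamma|}2\le\frac{11k(k-\Lambda)}{48}. \]

This quantity and the bound in (d) add up to at most $11k^2/48$. Hence,
\[ D(\pts)\ge\binom k2-\left(\frac{11}{48}+\frac1{100}+\frac1{225}\right)k^2-k^{3/2}\ge 0.256k^2-2k^{3/2}. \]
For large $k$ this exceeds $(k+1)^2/4>\ell_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Jump}.]
Since $g(n,k,\ell_k)\le\binom n2$, by increasing $C$ we may assume that $k$ is larger than any given absolute constant.
Set $s=\lfloor 180k^{5/6}\rfloor$, $f=\lceil k/1000\rceil$, and $\delta=s/f$.
Then $\delta\le 180000k^{-1/6}$, and we may assume that $\delta\le 1/2$.

\parag{A large sparse set.}
Call an $f$-element subset of $\FF_p^2$ \emph{forbidden} if it is contained in $S+S-S$ for some $S$ with $|S|\le s$.
There are at most $p^{2s}s^{3f}$ forbidden sets.
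Keep each point of $\FF_p^2$ independently with probability $p^{-2\delta}$.
The expected number of points that we keep is $p^{2-2\delta}$.
The expected number of forbidden sets among them is at most $p^{2s-2\delta f}s^{3f}=s^{3f}$.
After deleting one point from each of these sets, we get that there exists a sparse set of at least $p^{2-2\delta}-s^{3f}$ points.

For every large $x$ there is a prime $p\equiv 3\pmod 4$ between $x$ and $2x$.
Given a large $n$, we can thus choose $p=O\left(n^{1/(2-2\delta)}\right)$ and a sparse set $X\subset\FF_p^2$ of exactly $n$ points.
By Lemmas \ref{le:Circle} and \ref{le:Sparse}, every $\pts\subset X$ with $|\pts|=k$ satisfies $D(\pts)\ge\ell_k$.

\parag{Moving to the integers.}
For $x\in X$, write $\varphi(x)=(x_1,x_2,x_3)$ with $x_i\in\{0,\ldots,p-1\}$, and set
\[ \psi(x)=x_1+2px_2+4p^2x_3. \]
Then $A=\psi(X)$ is a set of $n$ integers in $[0,4p^3)$.
No carries occur when two of these integers are added in base $2p$.
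Therefore, $\psi(a)-\psi(b)=\psi(c)-\psi(d)$ implies $\varphi(a)-\varphi(b)=\varphi(c)-\varphi(d)$.
That is, inequivalent pairs of $X$ give distinct positive differences of $A$.
We conclude that every $k$ elements of $A$ span at least $\ell_k$ differences, while
\[ |\Delta(A)|<4p^3=O\left(n^{3/(2-2\delta)}\right)=O\left(n^{3/2+3\delta}\right). \qedhere \]
\end{proof}

\end{document}
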